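\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Bu}{\textsf{B\"uchi}}
\newcommand{\coBu}{\textsf{coB\"uchi}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\Rab}{\mathsf{Rab}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\dom}{\operatorname{dom}}

\title{Characterizing the Register Memory of Parity Games\\ with Infinitely Many Priorities}
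\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parity games with infinitely many priorities may require infinite memory.
Gr\"adel and Kaiser proposed a substitute for finite memory in this setting: \emph{finite appearance records} (FAR), which keep a bounded number of previously seen priorities in registers.
They asked whether such a memory suffices in all max-parity games.
We show that it does not, for either player, even on countable graphs of out-degree two.
More generally, we determine the exact number of registers that a player needs for parity conditions over countable linear orders with a last priority.
It depends only on the blocks of her priorities that are dominated by infinitely many priorities of her opponent.
The lower bound rests on Ramsey's theorem and allows arbitrary update functions.
The upper bound holds for a class of Rabin objectives with countably many pairs.
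As further applications, min-parity games over a countable ordinal $\alpha$ are FAR-determined if and only if $\alpha<\omega\cdot 2$, and FAR-determined Muller conditions are not closed under intersection.
\end{abstract}

\section{Introduction}

\paragraph{Games with infinitely many priorities.}
Two players, Eve and Adam, push a token forever along a directed graph whose vertices carry \emph{priorities}.
In a \emph{Muller game}, the winner depends on the set of priorities seen infinitely often.
In a \emph{parity game}, it depends only on the most significant element of this set.
Infinite sets of priorities arise naturally on infinite graphs, for instance when the winning condition of a pushdown game refers to the height of the stack~\cite{GW06}.

\paragraph{Memory requirements.}
With finitely many priorities, parity games can be won positionally~\cite{EJ91,Mos91}, and Muller games can be won with a finite memory called the latest appearance record~\cite{GH82}.
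The number of memory states needed for each Muller condition is known exactly~\cite{DJW97}.

With infinitely many priorities, the way in which they are ordered starts to matter.
Gr\"adel and Walukiewicz~\cite{GW06} proved that \emph{min-parity} games over $\omega$ are still positionally determined.
They also showed that finite memory is insufficient for min-parity games over any larger ordinal, and for \emph{max-parity} games over $\omega$.
In their counterexamples, however, the winner has very little to remember: it is enough to store one priority.

\paragraph{Finite appearance records.}
Gr\"adel and Kaiser~\cite{GK07} introduced a memory model that captures such strategies.
A \emph{finite appearance record} (FAR) has a fixed number of registers, each holding a priority or one of finitely many constants.
It is updated by an arbitrary function of its content and of the current vertex, except that a priority can only enter a register when it is being seen.
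They proved FAR-determinacy for several classes of Muller conditions, such as downward cones and conditions with finitely many winning sets.
They also proved it for max-parity games in which the priorities of adjacent vertices differ by a bounded amount.
They left open \emph{whether all max-parity games are FAR-determined}, and asked which Muller conditions can be handled with such a memory.%
\footnote{The definition, results and questions of~\cite{GK07} are reported from memory. No proof below relies on that paper, and the model is defined in full in Section~\ref{sec:prelim}.}
To our knowledge, the first question has not been answered since.

The difficulty for a lower bound is that a register can hold any of infinitely many values, and that updates are unrestricted.
A player who can choose the next priority freely can encode the whole history in it.

\paragraph{Contributions.}
We answer the question negatively (Theorem~\ref{thm:max}).
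For each of the two players, there is a countable max-parity game of out-degree two that this player wins, but not with a FAR of any dimension.

The lower bound behind this result is tight.
We consider parity conditions over countable linear orders, and call a block of consecutive priorities of Eve \emph{heavy} if infinitely many priorities of Adam are more significant.
When the order has a last priority, Eve needs exactly one register per heavy block, with one exception: if an infinite heavy block is followed by a priority of Adam, no number of registers is enough (Theorem~\ref{thm:char}).
This settles the classification question for these conditions, though not for all Muller conditions.

It follows that min-parity games over a countable ordinal $\alpha$ are FAR-determined exactly when $\alpha<\omega\cdot2$, and that every additional register adds power (Corollary~\ref{cor:ord}).
These positive results cannot be obtained by reducing to min-parity games over $\omega$ (Remark~\ref{rem:red}).
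We derive them from a bound for Rabin objectives with countably many pairs.

\paragraph{Related works.}
The closest works are~\cite{GW06,GK07}.
FAR memory has also been studied for Banach--Mazur games~\cite{GL12}.
Casares, Ohlmann, Skrzypczak and Walukiewicz~\cite{COSW26} prove one-player positionality for max- and min-parity objectives over ordinals.
Their objectives use the $\limsup$ or $\liminf$ of the priorities, and reject a play when this limit is not attained infinitely often.
They therefore differ from the conditions studied here, which depend only on the set of recurring priorities.

Our proofs use several known ideas.
Storing input letters in registers is the principle of finite-memory automata~\cite{KF94}.
Using Ramsey's theorem to make an arbitrary procedure depend only on the relative order of its data goes back at least to Yao~\cite{Yao81}; see also~\cite{NS95}.
For the upper bound, we copy the moves of a minimal node in a forest of winning strategies, as in~\cite{Kla94,GW06}.
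The ranks that define minimality are a variant of the progress measures of Klarlund and Kozen~\cite{KK95,Kla92}, and we build them by removing subgraphs transfinitely, as in~\cite[Lemma~4.5]{Ohl23}.
Our memory includes a latest appearance record~\cite{GH82}.
The new ingredients are the games that force Eve to fill her registers, and the use of registers to reorder infinitely many progress measures during a play.

\paragraph{Structure.}
Section~\ref{sec:prelim} defines games and register memories.
Section~\ref{sec:main} introduces heavy blocks and states the main results.
The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.
Section~\ref{sec:app} applies them to max-parity conditions, ordinals and intersections.

\section{Preliminaries}\label{sec:prelim}

Throughout, $C$ is a non-empty countable set of \emph{priorities}, and $0\in\N$.

\paragraph{Arenas.}
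An \emph{arena} is a directed graph without sinks, whose set of vertices $V$ is split between Eve and Adam, together with a map $\col\colon V\to C$.
There is no restriction on its size or degree.
A \emph{play} is an infinite path, and a \emph{history} is a non-empty finite path.
A \emph{strategy} of Eve chooses a successor after every history that ends in one of her vertices.

\paragraph{Objectives.}
An \emph{objective} is a set $W\subseteq C^\omega$.
Eve wins the plays whose sequence of priorities is in $W$, and Adam wins the others.
A strategy \emph{wins from $v$} if its owner wins all plays from $v$ that are consistent with it.
All our objectives are invariant under adding or removing a finite prefix.

A priority \emph{recurs} in a word $w\in C^\omega$ if it occurs infinitely often, and $\Inf(w)$ is the set of such priorities.
It may be empty or infinite.
A \emph{Muller condition} assigns a winner to each subset of $C$.
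We identify it with the objective consisting of the words $w$ such that Eve wins $\Inf(w)$.

For $S\subseteq C$, let $\Bu(S)$ be the set of words with infinitely many positions labeled in $S$, and let $\coBu(S)$ be its complement.
If $S$ is infinite, a word can be in $\Bu(S)$ although no element of $S$ recurs.

\paragraph{Register memories.}
A \emph{memory with $d$ registers} for an arena has a state space $Q\times(C\cup\{\bot\})^d$, where $Q$ is a finite set of \emph{control states} and $\bot$ marks an empty register.
It comes with an initial state and an update function $\upd(m,v)$, subject to a single rule:
\begin{quote}
every register of $\upd(m,v)$ holds $\bot$, or $\col(v)$, or the content of some register of $m$.
\end{quote}
The memory is updated at every vertex of a play.
A \emph{$d$-register strategy} chooses the successor $\nxt(v,m)$, where $v$ is the current vertex and $m$ is the memory state after reading it.
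The functions $\upd$ and $\nxt$ may depend on the arena and need not be computable.

We write $\reg(W)$ for the least $d$ such that, in every arena, Eve has a $d$-register strategy that wins from all vertices from which she can win.
If there is no such $d$, then $\reg(W)=\infty$.

\begin{remark}
A FAR of dimension $d$ has state space $(C\cup N)^d$ for a finite set $N$ of constants, and its updates obey the same rule, with constants always available.
It is a memory with $d$ registers whose control state records the constants.
Conversely, a memory with $d$ registers is a FAR of dimension $d+1$.
We thus call a condition \emph{FAR-determined} if its games are determined and $\reg$ is finite both for the condition and for its complement.
The specific conditions of Section~\ref{sec:app} are Borel, so their games are determined~\cite{Mar75}.
\end{remark}

\section{Heavy blocks and characterization}\label{sec:main}

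\paragraph{Ordered parity conditions.}
Let $\prec$ be a linear order on $C$, and let each priority be \emph{owned} by one of the players.
When $c\prec c'$, we say that $c$ \emph{precedes} $c'$; this means that $c$ is more significant.
A \emph{block} is a maximal interval of priorities with the same owner.
We always assume that each block is well-ordered by $\prec$.
This is harmless, as reordering a block does not change who owns the first element of a finite set.
The whole order need not be well-founded.

\begin{definition}
A Muller condition is an \emph{ordered parity condition} for these data if every set that has a first element is won by the owner of that element.
It is \emph{grounded} if $C$ has a last element and the owner of this element wins the empty set.
\end{definition}

The winners of the non-empty sets without a first element are arbitrary.

\begin{example}\label{ex:parity}
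Call the players Even and Odd, and let each own the priorities of the corresponding parity.
Either can play the role of Eve.
In the \emph{max-parity} condition over $\N$, Even wins a set if its maximum is even or does not exist.
This is a grounded ordered parity condition for the reverse of the usual order.
In the \emph{min-parity} condition over a countable ordinal $\alpha$, Even wins a set if it is empty or its minimum is even.
Here $\lambda+n$ has the parity of $n$ when $\lambda$ is a limit ordinal.
This is an ordered parity condition for the usual order.
\end{example}

\paragraph{Width.}
\begin{definition}
A block of Eve is \emph{heavy} if infinitely many priorities of Adam precede it.
If some infinite heavy block precedes a priority of Adam, we set $\wid(W)=\infty$.
Otherwise, $\wid(W)\in\N\cup\{\infty\}$ is the number of heavy blocks.
\end{definition}

A heavy block has a simple cost.
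Suppose that Eve can see one of its priorities only by also choosing a more significant priority of Adam.
She must then avoid repeating her choices, and she can do so by storing the last one.
We will see that one register cannot do this job for several blocks.

\paragraph{Rabin objectives.}
There are two ways to forbid an infinite set of priorities: as a whole, or element by element.

\begin{definition}
A \emph{countable Rabin objective} is a set
\[
\Rab=\bigcup_{i\in\N}\bigl(\coBu(R_i)\cap\Bu(G_i)\bigr),\qquad R_i,G_i\subseteq C .
\]
A \emph{pointwise pair} is a set $P(E,F)=\{w\in\Bu(F)\mid \Inf(w)\cap E=\emptyset\}$, where $E,F\subseteq C$.
\end{definition}

\paragraph{Main results.}
Everything else follows from the next two bounds.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $W$ is an ordered parity condition, then $\reg(W)\ge\wid(W)$.
\item If $W$ is the union of a countable Rabin objective and of $r$ pointwise pairs, then $\reg(W)\le r$.
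\end{enumerate}
\end{theorem}

The two items are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.
For grounded conditions, they match.

\begin{theorem}[Characterization]\label{thm:char}
If $W$ is a grounded ordered parity condition, then $\reg(W)=\wid(W)$.
\end{theorem}

\begin{proof}
By the first item of Theorem~\ref{thm:main}, we may assume that $r=\wid(W)$ is finite, and we only need to show $\reg(W)\le r$.

The order is then well-founded.
Indeed, an infinite descending sequence would meet infinitely many blocks, since blocks are well-ordered.
Between two blocks of one player lies a priority of the other, so there would be an infinite descending sequence with alternating owners.
Eve's priorities in this sequence would lie in infinitely many heavy blocks.

For a block $B$ of Eve, let $E_B$ be the set of Adam's priorities that precede $B$.
Eve wins a non-empty set if and only if, for some block $B$ of hers, the set meets $B$ and is disjoint from $E_B$.
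We express this block by block.
\begin{itemize}
\item If $B$ is not heavy, then $E_B$ is finite. We take the pairs $\coBu(E_B)\cap\Bu(\{g\})$ for $g\in B$.
\item If $B$ is heavy and does not contain the last priority, then it precedes a priority of Adam, so it is finite. We take $P(E_B,B)$.
\end{itemize}
If Adam owns the last priority, he wins the empty set, and $W$ is the union of these pairs.
Otherwise, let $B$ be the last block.
Then $E_B$ contains all of Adam's priorities, and Eve wins every set disjoint from $E_B$, including the empty one.
We add $P(E_B,C)$ if $B$ is heavy, and $\coBu(E_B)\cap\Bu(C)$ if it is not.
In all cases, we have used one pointwise pair per heavy block, and the second item of Theorem~\ref{thm:main} applies.
\end{proof}

In the max-parity condition, every block is a singleton and is heavy, whichever player we consider.
So neither player has a bound on the number of registers.
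Section~\ref{sec:max} proves the following more precise statement.

\begin{theorem}[Max-parity games]\label{thm:max}
For each of the two players, there are a countable max-parity arena of out-degree at most two and a vertex from which this player has a winning strategy, but no winning $d$-register strategy for any $d$.
\end{theorem}

\paragraph{Classes of arenas.}
The upper bound holds in arenas of any cardinality.
The lower bound uses countable arenas and a single initial vertex, but infinite branching in general.
Groundedness is needed only for the upper bound in Theorem~\ref{thm:char}.
Any ordered parity condition can be grounded by adding a last priority, which amounts to allowing vertices without a priority.

\section{From heavy blocks to lower bounds on registers}\label{sec:lower}

Fix an ordered parity condition $W$ and an integer $k$ with $1\le k\le\wid(W)$.
We build an arena $\A_k$ in which Eve wins but needs $k$ registers.

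\paragraph{Proof ideas.}
The arena has $k$ nested levels.
At each level, Adam makes increasing offers, and Eve must eventually accept one without accepting the same offer infinitely often.
Adam chooses all the numbers, so by Ramsey's theorem he can prevent them from carrying useful information beyond their order.
By induction, he can use the $j-1$ lowest levels to fill $j-1$ registers with arbitrarily large numbers.
Without a further register, Eve then forgets what she accepted at level $j$.
She either accepts the same offer again and again, or can be made to decline forever.

\paragraph{Ladders.}
We choose the following priorities:
distinct priorities $x_1,x_2,\ldots$ of Adam, forming a set $X$;
priorities $g_j(a)$ of Eve, for $1\le j\le k$ and $a\in\N$;
priorities $b_2,\ldots,b_k$ of Adam;
and a priority $z$.
Since $\wid(W)\ge k$, at least one of two choices is available.
\begin{description}
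\item[Alternating ladder.] If there are at least $k$ heavy blocks, we pick $g_k,\ldots,g_1$ in distinct heavy blocks, and the other priorities so that
\[
X\prec g_k\prec b_k\prec g_{k-1}\prec\cdots\prec g_2\prec b_2\prec g_1 .
\]
We set $g_j(a)=g_j$ and $z=g_1$.
\item[Wide ladder.] If an infinite heavy block $Y$ precedes a priority $z$ of Adam, we pick $X\prec Y$ and distinct $y_0,y_1,\ldots\in Y$.
We set $g_j(a)=y_a$ and $b_j=z$.
\end{description}
We say that $x_a$ and $y_a$ are \emph{numbered} priorities, with \emph{number} $a$.
Only finitely many of the chosen priorities are not numbered.

\paragraph{The arena.}
The \emph{hubs} of $\A_k$ are the tuples of natural numbers $u=(u_2,\ldots,u_k)$ with $u_2\ge\cdots\ge u_k$.
We call their entries \emph{counters}, and we put $u_{k+1}=0$.
The initial hub has all counters equal to $0$.
A play is a sequence of \emph{rounds}, each leading from a hub to a hub.
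At the hub $u$, Adam starts a round of one of the following kinds.
\begin{description}
\item[Level $1$.] Eve names a \emph{bound} $n\in\N$, and then Adam names an \emph{offer} $a>\max(n,u_2)$.
The priorities $x_a$ and $g_1(u_2)$ are seen, and the play returns to $u$.
\item[Level $j$, for $2\le j\le k$.] Adam names an \emph{offer} $a>u_j$, and Eve has two options.
\begin{itemize}
\item She \emph{declines}. Then $b_j$ is seen, and $u_2,\ldots,u_j$ are all set to $a$.
\item She \emph{accepts}. Then $x_a$ and $g_j(u_{j+1})$ are seen, and $u_2,\ldots,u_j$ are all set to $u_{j+1}$.
\end{itemize}
\end{description}
The vertices inside a round record the hub and the choices made so far in the round.
A priority is ``seen'' by passing through a vertex that carries it.
All other vertices have priority $z$.
Note that rounds of level less than $j$ do not change $u_j$.

\begin{lemma}\label{lem:wins}
Eve wins from the initial hub of $\A_k$.
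\end{lemma}

\begin{proof}
At level $1$, Eve names the largest offer made so far at that level, or $0$ if there is none.
At a level $j\ge2$, she accepts exactly the offers that exceed all those she has accepted at level $j$.
Each $x_a$ is then seen at most $k$ times.

Let $j$ be the highest level at which infinitely many rounds are played.
Then $u_{j+1}$ is eventually constant, and we claim that $g_j(u_{j+1})$ recurs.
This is clear for $j=1$.
For $j\ge2$, once the higher levels are no longer played, consecutive declined offers at level $j$ strictly increase.
So Eve accepts infinitely many offers at level $j$, which proves the claim.

For the alternating ladder, no $g_i$ or $b_i$ with $i>j$ recurs, so the first recurring priority is $g_j$.
For the wide ladder, the set of recurring priorities meets $Y$ and is contained in $Y\cup\{z\}$.
As $Y$ is well-ordered, its first element is in $Y$.
\end{proof}

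\begin{lemma}\label{lem:loses}
Adam wins a play of $\A_k$ in each of the following situations.
\begin{enumerate}
\item Only finitely many priorities recur, and some $x_a$ is among them.
\item No numbered priority recurs, and there is $j\ge2$ such that, from some point on, all rounds have level at most $j$, infinitely many have level $j$, and all offers of level $j$ are declined.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first situation, the first recurring priority is in $X$.
In the second, it is $b_j$; for the wide ladder, $b_j=z$ is the only recurring priority.
\end{proof}

\paragraph{Configurations.}
Fix a $d$-register strategy $\sigma$ that wins from the initial hub, with an arbitrary initial memory state.
We must show that $d\ge k$.

Register contents taken from a fixed finite set can be recorded in the control state instead.
We may therefore assume that the registers are initially empty and only ever hold numbered priorities.

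A \emph{configuration} is a pair consisting of a hub and a memory state, namely the state after reading that hub.
Its \emph{shape} consists of the control state and of the information, for each register, whether it is empty, holds some $x_a$, or holds some $y_a$.
There are finitely many shapes.
The \emph{entries} of a configuration are its counters and the numbers held in its registers.
A configuration is determined by its shape and its at most $k+d$ entries.

For $2\le j\le k$, we write $\gamma\leadsto_j\gamma'$ if some finite sequence of rounds consistent with $\sigma$ leads from $\gamma$ to $\gamma'$ in such a way that all rounds have level at most $j$, at least one has level $j$, and all offers of level $j$ are declined.
Along such a sequence, $u_j$ does not decrease, and it is a lower bound for $u_2,\ldots,u_{j-1}$.
Hence
\begin{equation}\label{eq:big}
\text{every numbered priority seen along it has number at least the value of $u_j$ in $\gamma$.}
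\end{equation}

For a strictly increasing map $f$ with $f(0)=0$, let $f(\gamma)$ be obtained by applying $f$ to all entries of $\gamma$.

\begin{lemma}[Order invariance]\label{lem:ramsey}
There is an infinite set $H\subseteq\N\setminus\{0\}$ with the following property.
Let $Z\subseteq H\cup\{0\}$ contain $0$ and all entries of $\gamma$ and $\gamma'$, and let $f\colon Z\to H\cup\{0\}$ be strictly increasing with $f(0)=0$.
Then, for all $j$, $\gamma\leadsto_j\gamma'$ implies $f(\gamma)\leadsto_j f(\gamma')$.
\end{lemma}

\begin{proof}
A pair $(\gamma,\gamma')$ is determined by its two shapes, by the pattern of equalities and inequalities among its entries and $0$, and by the set of its non-zero entries.
Fix $j$, the shapes and the pattern.
The size $p$ of that set is then fixed, and the truth value of $\gamma\leadsto_j\gamma'$ colors the $p$-element subsets of $\N\setminus\{0\}$ with two colors.
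By Ramsey's theorem~\cite{Ram30}, every infinite set has an infinite subset on which such a coloring is constant.
There are finitely many colorings, and we apply the theorem to each in turn.
\end{proof}

\paragraph{Filling the registers.}
Call a configuration \emph{reachable} if it can be reached from the initial one by rounds consistent with $\sigma$ whose offers are all in $H$.
Its entries then lie in $H\cup\{0\}$.
Eve wins every play that continues from it consistently with $\sigma$.

For $N\in\N$, a finite sequence of rounds is \emph{$(j,N)$-admissible} if it is consistent with $\sigma$, its rounds have level at most $j$, and its offers are elements of $H$ greater than $N$.

\begin{lemma}[Filling]\label{lem:fill}
Let $1\le j\le k$, let $\gamma$ be reachable, and let $N\in\N$.
There is a $(j,N)$-admissible sequence from $\gamma$ after which at least $j$ registers hold numbers greater than $N$.
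\end{lemma}

\begin{proof}
We use induction on $j$.
Suppose that the statement fails for $j$, $\gamma$ and $N$.
It then fails for every larger $N$, so we may assume that all entries of $\gamma$ are at most $N$.

\medskip\noindent\emph{Base case.}
Let $j=1$.
Admissible sequences do not change the hub, and after each of them all numbers in the registers are at most $N$.
So they lead to finitely many configurations.
In each of these, $\sigma$ answers a round of level $1$ with a definite bound.
Choose $a\in H$ greater than $N$ and than all these bounds.
If Adam plays level $1$ forever and always offers $a$, he wins by Lemma~\ref{lem:loses}(1), a contradiction.

\medskip\noindent\emph{Inductive step: Adam's phases.}
Let $j\ge2$, and let $h_1<h_2<\cdots$ be the elements of $H$ greater than $N$.
A \emph{type} consists of a shape and, for each entry, of one of the following: a number at most $N$, the symbol $*$, or a \emph{rank} in $\{1,\ldots,k+d\}$.
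Let $K$ be the number of types.

Starting from $\gamma$, Adam plays in phases $n=1,2,\ldots$.
In phase $n$, he chooses $N_n$ greater than $h_{n+K}$ and than all offers and entries that have occurred so far.
He then does two things.
\begin{enumerate}
\item By the induction hypothesis, he plays a $(j-1,N_n)$-admissible sequence after which at least $j-1$ registers hold numbers greater than $N_n$.
Let $\gamma_n$ be the resulting configuration.
\item He plays one round of level $j$, offering the least $h_i$ that is greater than $u_j$.
\end{enumerate}
The counters $u_i$ with $i>j$ never change, and they are at most $N$.
Thus $u_j\le N$ initially and after each accepted offer of level $j$.
After $i$ consecutive declined offers of level $j$, counted from such a moment, we have $u_j=h_i$.

All of this play is $(j,N)$-admissible, so at most $j-1$ registers of $\gamma_n$ hold a number greater than $N$.
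Consequently, \emph{every number in a register of $\gamma_n$ is at most $N$ or greater than $N_n$}.

At the start of phase $n$, each counter $u_i$ with $i<j$ is at most $N$ or equal to $u_j$.
During the first part of the phase, it can only be overwritten by an offer greater than $N_n$, or by a counter of index at most $j$.
So, throughout that part, each counter is at most $N$, equal to $u_j$, or greater than $N_n$.
There are now two cases.

\medskip\noindent\emph{Case 1: Eve never declines at level $j$ in $K+1$ consecutive phases.}
All offers of level $j$ are then at most $h_{K+1}$, and infinitely many of them are accepted.
So some $x_a$ recurs.
Every numbered priority seen in phase $n$ has a number that is at most $h_{K+1}$ or greater than $N_n$.
Since $N_n$ tends to infinity, only finitely many priorities recur.
Adam wins by Lemma~\ref{lem:loses}(1), a contradiction.

\medskip\noindent\emph{Case 2: Eve declines at level $j$ in the phases $n,\ldots,n+K$.}
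Consider the $K+1$ configurations $\gamma_p$ with $n+1\le p\le n+K+1$.
In each of them, $N<u_j\le h_{p-1}<N_p$.
We give $\gamma_p$ a type by keeping the entries that are at most $N$, replacing those equal to $u_j$ by $*$, and replacing the others by their ranks among the distinct entries greater than $N_p$.
Two of these configurations, say $\gamma_p$ and $\gamma_q$ with $p<q$, have the same type.

Let $s\ge1$ be the number of ranks used in this type.
For a number $a>N$ and a set $L$ of $s$ numbers greater than $a$, let $\gamma(a,L)$ be the configuration obtained from the type by substituting $a$ for $*$ and the elements of $L$, in order, for the ranks.
Write $\gamma_p=\gamma(a_0,L_0)$ and $\gamma_q=\gamma(a_1,L')$.
Comparing sets elementwise, we have
\[
N<a_0<a_1<L_0<L' .
\]
Indeed, $a_0<a_1$ because the offers in between were declined.
Next, $a_1\le h_{q-1}<h_{p+K}<N_p<L_0$.
Finally, $L_0<N_q<L'$.

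We have $\gamma_p\leadsto_j\gamma_q$.
Apply Lemma~\ref{lem:ramsey} to a map that fixes the entries that are at most $N$.
This gives
\[
\gamma(a,L)\leadsto_j\gamma(\tilde a,\tilde L)\qquad\text{whenever $N<a<\tilde a<L<\tilde L$ are taken in $H$.}
\]
Now choose numbers $a_2,a_3,\ldots$ and $s$-element sets $L_1,L_2,\ldots$ in $H$ such that
\[
a_0<a_1<L_0<a_2<L_1<a_3<L_2<\cdots .
\]
For every $i$, we have $a_i<a_{i+1}<L_i<L_{i+1}$, and therefore $\gamma(a_i,L_i)\leadsto_j\gamma(a_{i+1},L_{i+1})$.
Concatenating the corresponding sequences of rounds yields an infinite play from $\gamma_p$ that is consistent with $\sigma$.
By~\eqref{eq:big}, the numbered priorities in its $i$-th segment have numbers at least $a_i$.
Hence none of them recurs.
Adam wins by Lemma~\ref{lem:loses}(2), a contradiction.
\end{proof}

\paragraph{Conclusion of the lower bound.}
Lemma~\ref{lem:fill} with $j=k$ gives $d\ge k$.
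Together with Lemma~\ref{lem:wins}, this proves the first item of Theorem~\ref{thm:main} in the following form.

\begin{corollary}\label{cor:lower}
If $1\le k\le\wid(W)$ and $k$ is finite, then Eve wins from the initial hub of $\A_k$, and every register strategy that wins from it has at least $k$ registers.
\end{corollary}

\section{From Rabin objectives to register strategies}\label{sec:upper}

In this section,
\[
W=\Rab\cup\bigcup_{j=1}^r P(E_j,F_j),
\]
where $\Rab$ is a countable Rabin objective.
We identify $C$ with a subset of $\N$ in an arbitrary way, and we compare priorities as numbers.

\paragraph{Proof ideas.}
We regard $W$ as a conjunction of countably many \emph{clauses}, each involving only finitely many elements of the sets $E_j$.
Each clause has a progress measure, and Eve minimizes a finite tuple of these measures lexicographically.
A measure may be reset whenever some set $F_j$ is visited, and this disturbs all the measures listed after it.
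The registers are used to move such a measure further down the list each time this happens.

\paragraph{Measures.}
In this paragraph, a \emph{graph} has edges $(s,c,t)$ labeled by priorities, and may have sinks.
We write $\Gamma[s]$ for the subgraph of $\Gamma$ induced by the nodes reachable from $s$.

Let $\mu$ map the nodes of $\Gamma$ to a well-ordered set.
A \emph{$\mu$-walk} is an infinite sequence of edges $(s_n,c_n,t_n)$ such that $\mu(s_{n+1})\le\mu(t_n)$ for all $n$.
Its \emph{label} is $c_0c_1\cdots$.
It is \emph{stationary} if $\mu(s_n)$ and $\mu(t_n)$ are equal to one fixed value for all large $n$.

Fix a countable Rabin objective $U$, with pairs $(R_i,G_i)_{i\in\N}$, and a finite set $D\subseteq C$.
We call $\mu$ a \emph{measure} for $(U,D)$ if every $\mu$-walk whose label is not in $U$ is stationary and sees some priority of $D$ only finitely often.

\begin{lemma}[Existence of measures]\label{lem:measure}
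Suppose that every infinite path of $\Gamma$ has its label in $U$ or sees some priority of $D$ only finitely often.
Then $\Gamma$ has a measure for $(U,D)$.
\end{lemma}

\begin{proof}
We start with three facts about arbitrary graphs.

(a) If a graph has no edge, or has no edge labeled $e$ for some $e\in D$, then a constant map is a measure.

(b) Suppose that a graph has no edge labeled in $R_i$, and that it has a measure $\mu$ after deletion of the edges labeled in $G_i$.
Then $\mu$ is a measure of the whole graph.
Indeed, a $\mu$-walk either uses the deleted edges infinitely often, and then its label is in $U$, or has a suffix in the smaller graph.

(c) Call a non-empty graph $\Delta$ a \emph{core} if no $\Delta[s]$ has a measure.
Every graph without a measure has an induced subgraph that is a core.
To see this, remove nodes by transfinite recursion.
At stage $\xi$, if the remaining graph $\Delta$ has a node $s$ such that $\Delta[s]$ has a measure $\mu_\xi$, remove the nodes of $\Delta[s]$.
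If the process stops at a non-empty graph, that graph is a core.
Otherwise, map each node $t$ removed at stage $\xi$ to $(\xi,\mu_\xi(t))$, and order these pairs lexicographically.
No edge increases the first component.
So every walk for this map is eventually a $\mu_\xi$-walk for a single $\xi$.
The map is therefore a measure, contrary to the assumption.

Now suppose that $\Gamma$ has no measure.
We build an infinite path, keeping a current core that contains the current node.
We start anywhere in a core given by~(c).
We then process a list of tasks in which every $e\in D$ and every index $i\in\N$ appears infinitely often.
Before each task, we follow one edge of the current core, which exists by~(a).
Let $\Delta$ be the current core and $s$ the current node.
\begin{itemize}
\item For a task $e\in D$, fact~(a) shows that $\Delta[s]$ has an edge labeled $e$. We extend the path through it.
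\item For a task $i$, if $\Delta[s]$ has an edge labeled in $R_i$, we extend the path through it.
Otherwise, by~(b) and~(c), $\Delta[s]$ contains a core with no edge labeled in $G_i$.
We extend the path to a node of this core, which becomes the current core.
\end{itemize}
The current core only shrinks.
So, for each $i$, the resulting path visits $R_i$ infinitely often or $G_i$ only finitely often, and its label is not in $U$.
All priorities of $D$ recur on it.
This contradicts the hypothesis.
\end{proof}

\paragraph{Clauses.}
Fix an arena, and let $V_0$ be the set of vertices from which Eve wins.
Choose a winning strategy from each vertex of $V_0$.
Let $T$ be the disjoint union of the trees of histories consistent with these strategies.
A node of $T$ lies \emph{over} its last vertex, and its outgoing edges are labeled by the priority of that vertex.
The vertices that have a node over them are exactly those of $V_0$.
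A node over a vertex of Eve has one child, and a node over a vertex of Adam has a child over each successor.
Every infinite path of $T$ has its label in $W$.

A \emph{clause} is a function $\kappa$ with $\dom\kappa\subseteq\{1,\ldots,r\}$ and $\kappa(j)\in E_j$ for all $j\in\dom\kappa$.
Let $D_\kappa$ be its range, and let
\[
U_\kappa=\Rab\cup\bigcup_{j\notin\dom\kappa}\Bu(F_j).
\]
This is a countable Rabin objective.
A word of $P(E_j,F_j)$ is in $U_\kappa$ if $j\notin\dom\kappa$, and it sees $\kappa(j)$ only finitely often if $j\in\dom\kappa$.
So Lemma~\ref{lem:measure} provides a measure $\mu_\kappa$ on $T$ for $(U_\kappa,D_\kappa)$.

\paragraph{The memory.}
The control state consists of a list containing each index $1,\ldots,r$ once, and of a flag, which is initially down.
There are $r$ registers $\ell_1,\ldots,\ell_r$, initially empty.
We treat an empty register as holding $-1$, and we write $M=\max\{-1,\ell_1,\ldots,\ell_r\}$.
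On reading a vertex of priority $c$, the memory performs two steps.
\begin{enumerate}
\item If the flag is up and $c>M$, it stores $c$ in the register whose index is last in the list, and lowers the flag.
\item For each $j$ with $c\in F_j$, in increasing order, it copies $M$ into $\ell_j$, moves $j$ to the end of the list, and raises the flag.
\end{enumerate}
This obeys the rule for register memories.
No register ever decreases.

\begin{lemma}\label{lem:memory}
Run the memory on a play with priority sequence $w$, and let $S=\{j\mid w\in\Bu(F_j)\}$.
\begin{enumerate}
\item Eventually, the indices outside $S$ occupy the first $r-|S|$ positions of the list in a fixed order, and their registers are constant.
\item If $S\neq\emptyset$ and $c$ recurs, then eventually $M\ge c$.
\item If $j\in S$ and $M$ reaches the value $x$, then eventually $\ell_j\ge x$.
\end{enumerate}
\end{lemma}

\begin{proof}
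The indices in $S$ are moved to the end infinitely often, and the others only finitely often.
This gives the claim about the list.
If $S\ne\emptyset$, the last index is eventually always in $S$.
If $S=\emptyset$, the flag is raised only finitely often.
In both cases, the first step modifies the registers with an index outside $S$ only finitely often.
The same holds for the second step, which proves~(1).

For~(2), suppose that $M<c$ forever.
The first step strictly increases $M$, so it takes effect only finitely often.
Since the flag is raised infinitely often, it eventually stays up.
The next occurrence of $c$ then increases $M$ to $c$, a contradiction.

Item~(3) holds because $M$ is copied into $\ell_j$ infinitely often.
\end{proof}

\paragraph{The strategy.}
In a given memory state, we associate two numbers with a clause $\kappa$:
\begin{align*}
\val(\kappa)&=\max\bigl(\{-1\}\cup D_\kappa\cup\{\ell_j\mid j\notin\dom\kappa\}\bigr),\\
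\pos(\kappa)&=\max\bigl(\{0\}\cup\{\text{position of $j$ in the list}\mid j\notin\dom\kappa\}\bigr).
\end{align*}
The clause is \emph{active} if $\val(\kappa)\le M$.
Only finitely many clauses are active.
We sort them by increasing $\val$, then by increasing $\pos$, and then by a fixed enumeration of all clauses.

For a memory state $m$ and a node $t$ of $T$, let $\nu_m(t)$ be the tuple of the values $\mu_\kappa(t)$ for the active clauses $\kappa$, in this order.
For fixed $m$, these tuples are well-ordered lexicographically.
For each $v\in V_0$, we can thus choose a node $t(v,m)$ over $v$ that minimizes $\nu_m$.
At a vertex $v\in V_0$ of hers, with memory state $m$, Eve moves to the vertex under the unique child of $t(v,m)$.
Outside $V_0$, she plays arbitrarily.

\begin{lemma}\label{lem:strategy}
This strategy wins from every vertex of $V_0$.
\end{lemma}

\begin{proof}
Let $v_0v_1\cdots$ be a play from $V_0$ that is consistent with the strategy.
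Let $w$ be its priority sequence and $m_n$ the memory state after reading $v_n$.
By induction, $v_n\in V_0$, and the node $s_n=t(v_n,m_n)$ has a child $t_n$ over $v_{n+1}$.
The edge from $s_n$ to $t_n$ is labeled $\col(v_n)$.
By minimality,
\begin{equation}\label{eq:lex}
\nu_{m_{n+1}}(s_{n+1})\le\nu_{m_{n+1}}(t_n).
\end{equation}

Suppose that $w\notin W$, and let $S=\{j\mid w\in\Bu(F_j)\}$.
For each $j\in S$, some priority $\kappa^*(j)\in E_j$ recurs, since $w\notin P(E_j,F_j)$.
This defines a clause $\kappa^*$ with domain $S$.
Call a clause $\kappa$ \emph{quiet} if $\dom\kappa\supseteq S$.
For such a clause, $w\notin U_\kappa$.

We claim that, eventually, $\kappa^*$ is active and the sorted list of active clauses up to $\kappa^*$ is a fixed list of quiet clauses.
By Lemma~\ref{lem:memory}(1), there is a time after which $\val$ and $\pos$ are constant on all quiet clauses.
Let $x$ be the final value of $\val(\kappa^*)$.
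By Lemma~\ref{lem:memory}(2), eventually $M\ge x$.
From then on, all quiet clauses with $\val\le x$ are active, and their relative order is fixed.
A clause $\kappa$ that is not quiet omits some $j\in S$ from its domain.
By Lemma~\ref{lem:memory}(1) and~(3), from a time that does not depend on $\kappa$,
\[
\val(\kappa)\ge\ell_j\ge x
\qquad\text{and}\qquad
\pos(\kappa)>r-|S|\ge\pos(\kappa^*).
\]
So if $\kappa$ is active, it comes after $\kappa^*$.
This proves the claim.

Let $\kappa_1,\ldots,\kappa_p=\kappa^*$ be this fixed list.
We show by induction on $i$ that a suffix of the edge sequence $(s_n,\col(v_n),t_n)$ is a stationary $\mu_{\kappa_i}$-walk.
By the induction hypothesis, the first $i-1$ components of the two sides of~\eqref{eq:lex} agree for all large $n$.
Hence $\mu_{\kappa_i}(s_{n+1})\le\mu_{\kappa_i}(t_n)$ for all large $n$, and a suffix is a $\mu_{\kappa_i}$-walk.
Its label is not in $U_{\kappa_i}$, so it is stationary.

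For $i=p$, the definition of a measure also gives a priority of $D_{\kappa^*}$ that occurs only finitely often in $w$.
This contradicts the choice of $\kappa^*$.
\end{proof}

\begin{corollary}
The second item of Theorem~\ref{thm:main} holds: $\reg(W)\le r$.
\end{corollary}

\section{Applications}\label{sec:app}

\subsection{Max-parity games}\label{sec:max}

It remains to combine the arenas $\A_k$ and to reduce their degree.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let Eve be either of the two players.
For each $k\ge1$, take an alternating ladder whose priorities satisfy, as numbers,
\[
2\le g_1<b_2<g_2<\cdots<b_k<g_k<x_1<x_2<\cdots .
\]
Here the $g_j$ have Eve's parity, and the $b_j$ and $x_a$ have Adam's.
Form the disjoint union of the arenas $\A_k$.
Add a root of priority $0$, owned by Adam, with an edge to each initial hub.

Now consider a vertex $v$ with infinitely many successors $w_0,w_1,\ldots$.
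Replace its outgoing edges by a \emph{ray} $v=v_0\to v_1\to v_2\to\cdots$, with exit edges $v_i\to w_i$.
The new vertices belong to the owner of $v$.
Their priority is the element of $\{0,1\}$ that has the parity of the \emph{other} player.
Doing this for all such $v$ gives a countable arena of out-degree at most two.

A player who stays forever on one of his or her rays loses.
Every other play consists of a choice of $k$, followed by infinitely many rounds of $\A_k$.
In such a play, the priority $g_1\ge2$ recurs, so the additional priorities $0$ and $1$ do not affect the winner.
By Lemma~\ref{lem:wins}, Eve wins from the root.

Suppose that a $d$-register strategy wins from the root, and let Adam choose $k=d+1$.
The strategy then wins from the initial hub of $\A_k$, with the memory state reached there.
In particular, it always leaves Eve's rays, so every round ends.
A round is still determined by its initial configuration and by Adam's choices.
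It shows the same priorities as before, apart from $0$ and $1$, which are not numbered.
Lemmas~\ref{lem:loses}, \ref{lem:ramsey} and~\ref{lem:fill} therefore hold with the same proofs.
They give $d\ge k$, a contradiction.
\end{proof}

\begin{remark}
Every play whose winner we used in this proof has a finite, non-empty set of recurring priorities.
Theorem~\ref{thm:max} thus holds for every convention about plays without a largest recurring priority.
\end{remark}

\subsection{Other winning conditions}

\paragraph{Ordinals.}
Positional determinacy of min-parity games holds up to $\omega$ and fails beyond~\cite{GW06}.
With registers, the threshold moves to $\omega\cdot2$.

\begin{corollary}\label{cor:ord}
The min-parity condition over a countable ordinal $\alpha$ is FAR-determined if and only if $\alpha<\omega\cdot2$.
For $\alpha=\omega+2m+1$, Even needs exactly $m+1$ registers and Odd needs exactly $m$.
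\end{corollary}

\begin{proof}
For $\alpha=\omega+2m+1$, the last priority is even, so the condition is grounded.
The heavy blocks of Even are $\{\omega\},\{\omega+2\},\ldots,\{\omega+2m\}$.
Those of Odd are $\{\omega+1\},\{\omega+3\},\ldots,\{\omega+2m-1\}$.
Theorem~\ref{thm:char} gives the two values.
Every game over an ordinal below $\omega\cdot2$ is a game over one of these ordinals.
If $\alpha\ge\omega\cdot2$, both players have infinitely many heavy blocks, and the first item of Theorem~\ref{thm:main} applies.
\end{proof}

In particular, the second item of Theorem~\ref{thm:main} is optimal for every $r$.

\begin{remark}\label{rem:red}
The usual way to bound memory is to reduce to a positionally determined game.
For $\alpha\ge\omega+2$, no deterministic memory reduces min-parity over $\alpha$ to min-parity over $\omega$.
Such a reduction would be a continuous map on priority sequences.
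Even's objective over $\omega$ is in $\mathbf{\Pi}^0_3$, so one of the two objectives over $\alpha$ would be in $\mathbf{\Sigma}^0_3$.
But the set of sequences $(n_i)$ of natural numbers that tend to infinity is $\mathbf{\Pi}^0_3$-complete~\cite[Section~23.A]{Kec95}.
It reduces to Even's objective through the word $\omega,\,2n_0+1,\,\omega,\,2n_1+1,\ldots$, and to Odd's objective through the word $\omega+1,\,2n_0,\,\omega+1,\,2n_1,\ldots$.
\end{remark}

\paragraph{Intersections.}
Wide ladders show that infinitely many alternations are not necessary for registers to fail.

\begin{corollary}
There are two FAR-determined Muller conditions whose intersection is not FAR-determined.
\end{corollary}

\begin{proof}
Let $C$ be the disjoint union of two countably infinite sets $X$ and $Y$ and of a singleton $\{z\}$.
Let $W_1$ require that no priority of $X$ recurs, and let $W_2$ require that some priority of $Y$ recurs.
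Both $W_1=P(X,C)$ and the complement $P(Y,C)$ of $W_2$ are pointwise pairs.
Both $W_2$ and the complement of $W_1$ are countable Rabin objectives.
So $W_1$ and $W_2$ are FAR-determined by the second item of Theorem~\ref{thm:main}.

Order each of $X$ and $Y$ in type $\omega$, put $X\prec Y\prec z$, and let Eve own exactly $Y$.
Then $W_1\cap W_2$ is an ordered parity condition in which the infinite heavy block $Y$ precedes a priority of Adam.
Hence $\reg(W_1\cap W_2)=\infty$.
\end{proof}

\section{Conclusion}

Finite appearance records do not suffice for max-parity games, for either player.
For grounded ordered parity conditions, the number of registers that a player needs is exactly her width.
A single register protects one block against infinitely many more significant priorities of the opponent, and it cannot be shared between blocks.

Two questions remain open.
The first is to characterize FAR-determinacy for arbitrary Muller conditions.
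Such a characterization must also account for the memory that is already needed on finite sets of priorities~\cite{DJW97}.
The second is to find the exact number of registers on finitely branching arenas.
Theorem~\ref{thm:max} shows that it is infinite for max-parity, but our exact finite values rely on infinite branching.

\end{document}
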